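\documentclass[reqno,11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pr}{\mathrm{pr}}
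\newcommand{\db}{\overline{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Entire families of hyperkähler manifolds with positive Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume that $b_2\ge5$. We show that any countable set of points in a connected component of the moduli space of marked hyperkähler manifolds lies on a single family over $\C$, or over any given open Riemann surface, with everywhere maximal variation and positive Hodge bundle. This strengthens Philippe's theorem on the vanishing of the positive Kobayashi pseudo-distance and answers his question on entire curves. The main step is a Runge theorem with jet interpolation for positive curves in the period domain. We also prove that the base of a family with positive Hodge bundle is Kobayashi hyperbolic if it has the largest possible dimension $b_2-3$, and that this fails in every smaller positive dimension. In particular, the bound $b_2\ge5$ cannot be lowered.
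\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth family $\pi:\mathcal X\to B$ of hyperkähler manifolds with \emph{maximal variation}, meaning that its Kodaira--Spencer map is everywhere injective. When $\pi$ is polarized, its local period maps are immersions into a bounded symmetric domain, and $B$ is Kobayashi hyperbolic (see \cite{GS}). Twistor families show that some hypothesis of this kind is needed. The two cases are distinguished by the \emph{Hodge bundle} $\pi_*\Omega^2_{\mathcal X/B}$ with its Beauville--Bogomolov metric, whose curvature is positive in the first and negative in the second. This led Philippe to the following problem.

\begin{ques}[{\cite[Questions 1.1 and 1.4]{Phi}}]\label{question}
Do maximal variation and positivity of the Hodge bundle force $B$ to be Brody or Kobayashi hyperbolic? Does the period domain contain an entire curve all of whose tangent lines are positive for the curvature of the Hodge bundle?
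\end{ques}

Let $\Lambda$ be a lattice of signature $(3,p)$ and let $\cM^0_\Lambda$ be a connected component of the moduli space of $\Lambda$-marked hyperkähler manifolds. The main result of \cite{Phi} says that for $\mathrm{rk}(\Lambda)\ge4$ the \emph{positive Kobayashi pseudo-distance} of $\cM^0_\Lambda$ is zero: two points can always be joined by a chain of disks with positive tangent lines whose Poincaré length is arbitrarily small. Different disks of a chain carry different families, so this does not decide Question \ref{question}. Concerning entire curves, \cite{Phi} constructs families over $\C$ with flat Hodge bundle, and gives Nevanlinna-theoretic conditions that a positive entire curve would have to satisfy. We know of no other work on the question.

Our main result replaces chains of disks by one entire curve, and two points by countably many.

\begin{thm}[$\subset$ Theorem \ref{thm moduli}]\label{intro moduli}
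Assume that $\mathrm{rk}(\Lambda)\ge5$. Let $S$ be an open Riemann surface, for instance $\C$, let $Z\subset S$ be closed and discrete, and choose a marked manifold in $\cM^0_\Lambda$ for each point of $Z$. There is a marked family over $S$, with maximal variation and everywhere positive Hodge bundle, having the chosen fibers over $Z$. In particular, there is such a family whose moduli map has dense image in $\cM^0_\Lambda$.
\end{thm}

Thus the positive pseudo-distance still vanishes if only one disk is allowed, and its infinitesimal version vanishes too (Corollary \ref{cor kobayashi}). We deduce Theorem \ref{intro moduli} from a statement on the period domain $D$ of a real quadratic space of signature $(3,p)$. Let $\omega_D$ be the curvature form of the Hodge bundle on $D$. We call a holomorphic map $f$ to $D$ a \emph{positive immersion} if $f^*\omega_D>0$ everywhere.

\begin{thm}[= Theorem \ref{thm runge}]\label{intro runge}
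Assume that $p\ge2$. Let $S$ be an open Riemann surface, $K\subset S$ a compact Runge subset and $Z\subset S$ a closed discrete subset. Every positive immersion of a neighborhood of $K\cup Z$ into $D$ is a uniform limit on $K$ of positive immersions $S\to D$ that agree with it to any prescribed finite order at each point of $Z$.
\end{thm}

For $p=1$ positive disks obey a Schwarz lemma, so there is no positive entire curve and both theorems fail. This is a special case of a phenomenon which occurs in all ranks, and which completes the answer to Question \ref{question}. Note that $\omega_D$ has signature $(p,1)$, so a base with positive Hodge bundle has dimension at most $p=b_2-3$.

\begin{thm}[Corollary \ref{cor hyperbolic} + Proposition \ref{prop bases}]\label{intro bases}
If a family of hyperkähler manifolds over $B$ has positive Hodge bundle and $\dim B=b_2-3$, then $B$ is Kobayashi hyperbolic. For every $\cM^0_\Lambda$ and every $d$ with $1\le d\le b_2-4$, there is a family of members of $\cM^0_\Lambda$, with maximal variation and positive Hodge bundle, whose base has dimension $d$ and contains $\C$.
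\end{thm}

Theorem \ref{intro runge} is modelled on the approximation theorems of Alarcón and Forstnerič \cite{AF14,AF23}, and we use their induction scheme. Their constructions with holomorphic sprays are not available here, since positivity is invariant only under a real group. We argue instead as follows. A curve $f$ in $D$ carries, besides $f^*\omega_D$, a second conformal metric $g_f$, which comes from the quadric containing $D$. In Section \ref{sec extension} we show that a positive curve can be approximately continued over any piece of the hyperbolic plane that fits $g_f$ to first order along a suitable boundary arc. The continuation solves a linear differential equation with a very large coefficient. It stays in $D$ because the directions in which its solutions grow are made real by a fixed point argument. This device is suggested by the classical problem of prescribing Stokes data \cite{Sibuya}. In Section \ref{sec runge} we fill an arbitrary annulus with thin hyperbolic pieces and with strips carrying explicit positive curves for which $g_f$ is nearly flat.

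\section{Preliminaries}

\subsection{Curves in the period domain}

Let $H$ be a real vector space with a symmetric form $\ip\cdot\cdot$ of signature $(3,p)$, $p\ge1$, extended $\C$-bilinearly to $H_\C$. We put
\[D=\{[\sigma]\in\mathbb P(H_\C)\mid \ip\sigma\sigma=0,\ \ip\sigma{\ov\sigma}>0\},\qquad G=\mathrm O(H),\qquad \fg=\mathfrak{so}(H_\C).\]
For $u,v\in H_\C$, we define $u\wedge v\in\fg$ by $(u\wedge v)w=\ip vwu-\ip uwv$. At a point $[\sigma]\in D$, the real vectors orthogonal to $\sigma$ form a space $V$ of signature $(1,p)$, and $V_\C\simeq\sigma^\perp/\C\sigma$.

Let $f=[F]$ be a holomorphic curve in $D$, written in a local coordinate $z$. Put $h=\ip F{\ov F}$, let $\theta$ be the projection of $F'$ to $V_\C$, and set
\[E_f=-\partial_z\partial_{\bar z}\log h=-\frac{\ip\theta{\ov\theta}}h,\qquad A_f=\frac{|\ip{F'}{F'}|}h=\frac{|\ip\theta\theta|}h .\]
These do not depend on the lift $F$, and $f^*\omega_D=E_f\,i\,dz\wedge d\bar z$. A pair of vectors $(F,F')$ with $\ip FF=\ip F{F'}=0$ is called \emph{positive} if the corresponding numbers $h$ and $E$ are positive. This condition is open and $G$-invariant. Where $A_f\neq0$ we define
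\[g_f=2A_f|dz|^2,\qquad c_f=E_f/A_f .\]
Since $\partial_z\partial_{\bar z}\log A_f=E_f$, the metric $g_f$ has curvature $-c_f$. An inequality such as $c_f<1$ always includes the condition $A_f\ne0$. It means that $\Re\theta$ and $\Im\theta$ span a plane of signature $(1,1)$.

Fix a subspace $L_0\subset H$ of signature $(2,1)$ and a component $D_0$ of $D\cap\mathbb P(L_{0,\C})$. The curve $D_0$ is a disk on which $E=A$. With its metric $g$ it is the hyperbolic plane of curvature $-1$.

\begin{ex}[Nearly flat strips]\label{ex strips}
Let $p\ge2$. Then $H$ contains the orthogonal sum of a line $\R e$, with $\ip ee=1$, and two planes with isotropic bases $(u_j,u_j^*)$, $\ip{u_j}{u_j^*}=1$. Put $u=u_1+iu_2$ and $u^*=(u_1^*-iu_2^*)/2$. For $0<\epsilon<1$ let
\[F(z)=e+e^zu+\tfrac12e^{-z}(\epsilon\ov{u^*}-u^*).\]
With $y=\Im z$, one finds $\ip FF=0$, $\ip{F'}{F'}=1$ and $h=1+\epsilon\cos2y$. Hence
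\[g_f=2h^{-1}|dz|^2,\qquad c_f=\epsilon h^{-1}(\epsilon+\cos2y).\]
On the strip $|y|\le\pi/4$ we have $0<c_f<1$. As $\epsilon\to0$, $g_f$ converges smoothly to a flat metric for which this strip has width greater than $2$.
\end{ex}

\subsection{Development of paths}

Let $I$ be a piecewise regular path in the domain of $f$, along which $A_f\neq0$. A \emph{parallel lift} of $f$ along $I$ is a lift $P(t)$ with $\ip P{\ov P}=1$ and $\ip{P'}{\ov P}=0$. It is unique up to a constant of modulus one. Write $\ip{P'}{P'}=-a^2$, where $a$ is the value on $I'(t)$ of a $(1,0)$-covector depending continuously on $t$.

\begin{df}
A \emph{development} of $I$ with respect to $f$ is a path $[P_0]$ in $D_0$, with parallel lift $P_0$, such that
\begin{equation}\label{development}
P_0'=an_0,\qquad n_0'=\ov aP_0+a\ov{P_0},
\end{equation}
where $n_0\in L_0$ is orthogonal to $P_0$ and $\ip{n_0}{n_0}=-1$.
\end{df}

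The linear system \eqref{development} preserves the scalar products of $P_0,\ov{P_0},n_0$. So developments exist, and they are unique up to a motion of $D_0$.

\begin{lem}\label{lem development}
A development has the same speed, geodesic curvature and corner angles as $I$ has for $g_f$. In coordinates on the source and on $D_0$, the complex ratio of the velocity of the development to that of $I$ is continuous along $I$. For given initial data, this ratio depends continuously, in the uniform norm, on $f$ in the $C^1$ norm and on $I$ in the $W^{1,1}$ norm.
\end{lem}

\begin{proof}
The ratio is a continuous function of the point, of the $1$-jet of $f$, and of $P,P_0,n_0$. The last three solve linear equations whose coefficients vary continuously in $L^1$. This proves the assertions on the ratio and on angles. Both speeds equal $\sqrt2|a|$. For the curvature we may assume that $I$ is the real axis of a holomorphic coordinate $t$. Then $P$ and $a$ extend holomorphically, and $h=1$, $dh=0$ along $I$. So $g_f=2|a|^2|dt|^2$ to first order along $I$, and the geodesic curvature times the length element is $d\arg a$. The same computation applies to $P_0$.
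\end{proof}

\begin{lem}\label{lem bridge}
Let $a>0$ and $0<c<1$ be smooth functions on a compact interval. There is a path in $D$ with a parallel lift $P$ such that $\ip{P'}{P'}=-a^2$ and $\ip{P'}{\ov{P'}}=-ca^2$. Moreover, two tangent vectors of $D$ with the same values of $A$ and $c$, where $0<c<1$, are in the same $G$-orbit.
\end{lem}

\begin{proof}
Represent such a tangent vector by $(\sigma,\theta)$ with $\ip\sigma{\ov\sigma}=1$, and choose the phase so that $\ip\theta\theta=-a^2$ with $a>0$. Then
\[\theta=a\Big(\sqrt{\tfrac{1+c}2}\,u+i\sqrt{\tfrac{1-c}2}\,u'\Big)\]
for orthogonal vectors $u,u'\in V$ of squares $-1$ and $1$. Witt's theorem gives the second assertion. For the first, fix $\sigma,u,u'$, define $\theta(t)$ by this formula, solve $\gamma'=\gamma(\theta\wedge\ov\sigma+\ov\theta\wedge\sigma)$ in $G$, and take $P=\gamma\sigma$.
\end{proof}

\subsection{Tools from approximation theory}\label{sec tools}

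Riemann surfaces are assumed connected. A compact subset of an open Riemann surface is \emph{Runge} if its complement has no relatively compact component. We use the following standard facts.

\smallskip
(a) Holomorphic vector bundles on an open Riemann surface are trivial. Over a relatively compact open subset, a Cauchy kernel gives a linear right inverse $\cT$ of $\db$ that is bounded from $L^\infty$ to $L^\infty$ and from $L^4$ to $W^{1,4}$. For data supported in a fixed compact set disjoint from a finite set $Z$, the solutions can be made to vanish to a given order on $Z$: conjugate $\cT$ by multiplication by a holomorphic function.

\smallskip
(b) An \emph{admissible set} $X$ is a finite union of disjoint compact domains with piecewise smooth boundary and of disjoint smooth arcs, which meet the domains only at their ends, and transversally. Let $f:X\to D$ be holomorphic near the domains and $C^1$ on the arcs, with matching derivatives at the ends. Extend its derivative along the arcs $\C$-linearly. By Mergelyan's theorem for manifold-valued maps (\cite[Section 3.8]{For}, \cite{FFW}), there are holomorphic maps from neighborhoods of $X$ to $D$ whose $1$-jets converge uniformly on $X$ to that of $f$. Finitely many jets at interior points can be kept fixed, by applying $\exp\xi(z)$ for a small holomorphic $\fg$-valued function $\xi$.

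\smallskip
(c) Any two positive tangent vectors of $D$ are the initial and final velocities of a smooth path with positive velocity. Indeed, $D$ is connected, and the positive vectors at a point form a connected open set whose convex hull is the whole tangent space. So one-dimensional convex integration applies \cite[Chapters 17--18]{EM}.

\section{A Schwarz lemma for positive hypersurfaces}

Since $\omega_D$ is indefinite, curvature can increase on a submanifold. For a hypersurface we compensate for this with a bounded subharmonic function, in the spirit of Sibony \cite{Sibony}. We write $\Delta$ for the unit disk.

\begin{thm}\label{thm schwarz}
There is an absolute constant $C_0$ with the following property. Let $f:\Delta\to D$ be holomorphic. Assume that $df$ takes values in a holomorphic subbundle of $f^*T_D$ of rank $p$ on which $\omega_D$ is positive definite. Then $E_f\le C_0(1-|z|^2)^{-2}$.
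\end{thm}

\begin{proof}
Let $\nabla$ be the projection to $V_\C$ of the flat connection. It is real, preserves the bilinear form, and induces the holomorphic structure of $F^\perp/\C F$. For a section $v$ of $V_\C$ one has
\[\partial_zv=\nabla_zv-h^{-1}\ip v\theta\ov F,\qquad \partial_{\bar z}v=\nabla_{\bar z}v-h^{-1}\ip v{\ov\theta}F.\]
Hence a holomorphic section, such as $\theta$, satisfies
\begin{equation}\label{curvature}
\nabla_{\bar z}\nabla_zv=h^{-1}\big(\ip v\theta\ov\theta-\ip v{\ov\theta}\theta\big).
\end{equation}

The given subbundle corresponds to $n^\perp\subset V_\C$, where $n$ is a holomorphic section with $\ip n{\ov n}>0$. As $V$ contains no positive plane, $\ip nn\neq0$, and we normalize $\ip nn=1$. At each point $n=\cos\beta\,e+i\sin\beta\,e'$, where $e,e'\in V$ are orthogonal of squares $1,-1$, and $\nu:=\ip n{\ov n}=\cos2\beta\in(0,1]$. On $n^\perp$ consider the hermitian norm
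\[\|v\|^2=-\ip v{\ov v}+|\ip v{\ov n}|^2.\]
If $v=v_1+\alpha(i\sin\beta\,e+\cos\beta\,e')$ with $v_1\perp e,e'$, then $\|v\|^2=-\ip{v_1}{\ov{v_1}}+(1+\nu-\nu^2)|\alpha|^2$. It follows that $|\ip uv|$ and $|\ip u{\ov v}|$ are at most $\|u\|\|v\|$ on $n^\perp$.

Both $\theta$ and $\nabla_zn$ lie in $n^\perp$. Put $N=\|\theta\|^2$, $\chi=\ip\theta{\ov n}$ and $\delta=\|\nabla_zn\|$. Write $\nabla_z\theta=u+\kappa n$ with $u\in n^\perp$. Then $|\kappa|=|\ip\theta{\nabla_zn}|\le\delta\sqrt N$. We compute at a point where $\theta\ne0$. Multiplying $F$ by a holomorphic function, we arrange that at this point $h=1$ and $u$ is orthogonal to $\theta$ for $\|\cdot\|$. Then $N=E_f+|\chi|^2\ge A_f$ and $\partial_zN=O(\delta N)$. By \eqref{curvature},
\begin{align*}
\partial_z\partial_{\bar z}N={}&-\ip{\nabla_z\theta}{\ov{\nabla_z\theta}}+|\ip{\nabla_z\theta}{\ov n}|^2+E_f^2-A_f^2\\
&+|\partial_{\bar z}\chi|^2+2E_f|\chi|^2+2\Re\big(\ov\chi\ip{\nabla_z\theta}{\ov{\nabla_zn}}\big)\\
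\ge{}&\ \|u\|^2-O\big(\|u\|\delta\sqrt N+\delta^2N\big)-2|\chi|^2N .
\end{align*}
Therefore $\partial_z\partial_{\bar z}\log(N/h)\ge E_f-2|\chi|^2-C\delta^2$ for an absolute constant $C$. Applying \eqref{curvature} to $n$ gives $\partial_z\partial_{\bar z}\nu=\ip{\nabla_zn}{\ov{\nabla_zn}}-|\chi|^2$. Since $\partial_z\nu=\ip{\nabla_zn}{\ov n}$, we get
\[\partial_z\partial_{\bar z}e^{-\nu}=e^{-\nu}(\delta^2+|\chi|^2).\]
Take $C_1=3\max(C,3)$ and $\varrho=\exp(C_1e^{-\nu})N/h$. Wherever $\varrho>0$ we obtain
\[\partial_z\partial_{\bar z}\log\varrho\ge N/h\ge e^{-C_1}\varrho.\]
The Ahlfors--Schwarz lemma gives $E_f\le\varrho\le2e^{C_1}(1-|z|^2)^{-2}$.
\end{proof}

\begin{cor}\label{cor hyperbolic}
If a family of hyperkähler manifolds over $B$ has positive Hodge bundle and $\dim B=b_2-3$, then $B$ is Kobayashi hyperbolic. If $p=1$, no non-constant entire curve in $D$, ramified or not, has all its tangent lines positive.
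\end{cor}

\begin{proof}
Given a disk in $B$, pull back the family and mark it. Theorem \ref{thm schwarz} applies to the period map, with the subbundle given by $T_B$. So the Kobayashi--Royden metric of $B$ dominates a multiple of the curvature form of the Hodge bundle, which is a Kähler metric. For the second assertion, use the bundle of tangent lines of the curve on disks of radius tending to infinity.
\end{proof}

\section{Extension over hyperbolic domains}\label{sec extension}

In this section and the next, $p\ge2$. We fix an orthogonal decomposition $H=L\oplus U$ with $L_0\subset L$, where $U$ has an isotropic basis $e_+,e_-$ with $\ip{e_+}{e_-}=1$. The operator $\Theta=e_+\wedge e_-$ vanishes on $L$ and satisfies $\Theta e_\pm=\pm e_\pm$.

\begin{thm}\label{thm extension}
Let $\Sigma$ be an open Riemann surface of finite topological type, cut by disjoint properly embedded real analytic arcs $I_1,\dots,I_N$ into connected open sets $T,W_1,\dots,W_N$, with $I_i$ separating $T$ from $W_i$. Assume that $W_i\cup I_i$ is conformally a half-strip $\{s+iy\mid s\ge0,\ |y|<1\}$. Suppose given
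\begin{itemize}
\item a positive immersion $f$ of a neighborhood of $\ov T$ into $D$, with $c_f<1$ on each $I_i$;
\item a holomorphic immersion $f_0$ of a neighborhood of $\bigcup\ov{W_i}$ into $D_0$, whose restriction to each $I_i$ is a development of $I_i$ with respect to $f$.
\end{itemize}
Let $\Omega\Subset\Sigma$ be open, $K\subset T\cap\Omega$ compact, $Z\subset K$ finite and $m\ge0$. Then $f$ is a uniform limit on $K$ of positive immersions $\Omega\to D$ with the same $m$-jets as $f$ on $Z$.
\end{thm}

We may assume that $Z\neq\emptyset$. All the $W_i$ are treated at the same time, and we drop the index. The coordinate $x=s+iy$ extends across $I$. Choose $s_1>1$ and $Y<Y'<1$ with $\ov\Omega\cap\ov W\subset\{s<s_1,\ |y|<Y\}$. For a small $\rho>0$ put
\[R=\{-2\rho<s<s_1+2,\ |y|<Y'\},\qquad R_0=R\cap\{s<-\rho\}.\]
Let $T_1$ be obtained from $T$ by removing $\ov R\cap\{s\ge-\rho\}$ and the two closed horizontal sides of $R$. Then $T_1$ is connected and $T_1\cap R=R_0$. For small $\rho$ we have $K\subset T_1$ and $\ov\Omega\subset T_1\cup R$. We shall shrink $\rho$ finitely many times, in a way that depends only on the data above.

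\subsection{An adapted frame}

\begin{lem}\label{lem frame}
On any compact subarc of $I$ there is a real analytic map $\gamma$ to $G$ such that $f=\gamma f_0$ and $\gamma^{-1}d\gamma$ takes values in $L\wedge U$. Moreover, for a constant $\mu$ with $0<|1-\mu|<1$, every lift $F_0$ of $f_0$ satisfies
\[\ip{(\gamma F_0)'}{(\gamma F_0)'}=\mu\ip{F_0'}{F_0'}.\]
\end{lem}

\begin{proof}
Choose $\mu$ with $|\mu|=1$ and $1-\min c_f<|1-\mu|<1$. Let $P_0,n_0,a$ be as in \eqref{development}. Take the parallel lift $P$ of $f$ with its phase chosen so that $\ip{P'}{P'}=-\mu a^2$. We look for a real section $n$ of $V$ with
\[\ip nn=-1,\qquad\ip{P'}n=-a.\]
These equations say that $\nu=P'-an$ is orthogonal to $n$, and they imply
\[\ip\nu\nu=(1-\mu)a^2,\qquad\ip\nu{\ov\nu}=(1-c_f)|a|^2 .\]
By the choice of $\mu$, the Gram matrix that they prescribe for $(\Re\nu,\Im\nu)$ has signature $(1,1)$. So the one prescribed for $(\Re P',\Im P',n)$ has signature $(1,2)$. The plane $\Pi$ spanned by $\Re P',\Im P'$ has signature $(1,1)$. Hence the solutions are $n=n_1+rn_2$, where $n_1\in\Pi$ and $r>0$ are determined and real analytic, and $n_2$ is any vector of square $-1$ in the negative definite space $V\cap\Pi^\perp$, of dimension $p-1\ge1$.

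We choose $n_2$ so that the projection of $n'$ to $V\cap\Pi^\perp\cap n_2^\perp$ vanishes. This is an ordinary differential equation for $n_2$ in a bundle of spheres, so it has a real analytic solution on the whole subarc. Let $U_t$ be the plane spanned by $\Re\nu,\Im\nu$. Then $\Pi\oplus\R n_2=U_t\oplus\R n$, and therefore $n'-\ov aP-a\ov P\in U_t$.

Define $\gamma$ on $L_0$ by $P_0\mapsto P$ and $n_0\mapsto n$. Then $\gamma'(L_0)\subset U_t$. Extend $\gamma$ by isometries $U\to U_t$ and $L\cap L_0^\perp\to(\gamma L_0\oplus U_t)^\perp$ that are parallel for the projected connections. By skew-symmetry, $\gamma^{-1}\gamma'\in L\wedge U$. The last identity holds for $F_0=P_0$, hence for all lifts.
\end{proof}

Fix $[\sigma]\in D_0$ and $\sigma^*\in L_{0,\C}$ with $\ip\sigma{\sigma^*}=1$, and put $L_\sigma=L_\C\cap\sigma^\perp$. Near $\ov R$ write $f_0=[F_0]$ with $F_0=\varphi\sigma$, where $\varphi$ is holomorphic with values in $\mathrm{SO}(L_{0,\C})$. The map $\gamma$ extends holomorphically near $\ov R\cap\{s\le2\rho\}$. From now on primes denote derivatives in $x$. The components $u_\pm$ of $\gamma^{-1}\gamma'F_0$ along $e_\pm$ have product
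\[u=\tfrac12(\mu-1)\ip{F_0'}{F_0'},\]
which extends to a nowhere vanishing holomorphic function near $\ov R$. Write $u_+=e^\psi$ and put $\Phi_0=\gamma\varphi e^{\psi\Theta}$. Then $f=[\Phi_0\sigma]$, and
\begin{equation}\label{A0}
\begin{gathered}
\cA_0:=\Phi_0^{-1}\Phi_0'=\cB+\beta_0\Theta+\beta_+\wedge e_-+e_+\wedge\beta_-,\\
\cB=\varphi^{-1}\varphi'+(e_++ue_-)\wedge\sigma^* .
\end{gathered}
\end{equation}
Here $\cB$ is holomorphic near all of $\ov R$, whereas $\beta_0\in\C$ and $\beta_\pm\in L_\sigma$ are only defined near $\ov R\cap\{s\le2\rho\}$.

For all $x\in\ov R$ and $\vartheta\in\C$, the pair
\begin{equation}\label{pairs}
\varphi e^{\vartheta\Theta}(\sigma,\cB\sigma)=(F_0,\ F_0'+e^\vartheta e_++e^{-\vartheta}ue_-)
\end{equation}
is positive. Indeed, its invariant $E$ is at least $E_{f_0}-2|u|/\ip{F_0}{\ov{F_0}}=(1-|1-\mu|)E_{f_0}$. As $\gamma$ is real on $I$, we may take $\rho$ so small that
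\begin{equation}\label{collar pairs}
\Phi_0e^{\vartheta\Theta}(\sigma,\cB\sigma)\ \text{ is positive for }x\in\ov R,\ s\le0,\ |\vartheta|\le1.
\end{equation}

\subsection{The perturbed equation}

We shall choose three large numbers $M$, $\tau$, $k$, in this order. Put
\[\zeta=e^{kx},\qquad\lambda=\zeta'=ke^{kx},\qquad\delta(s)=|s|+1/k,\qquad y_j=\pi j/k,\]
where $j$ runs over the integers with $|y_j|\le(Y+Y')/2$. We want to add $\lambda\Theta$ to $\cA_0$. The correction terms depend on parameters
\[\eta_j\in L_\sigma,\qquad|\eta_j|\le M/k .\]
Constants denoted by $C$, or implied by $O(\cdot)$, are independent of $M,\tau,k$. Constants denoted by $C'$, and terms $o(\cdot)$ as $k\to\infty$, may depend on $M$ and $\tau$. All estimates are uniform in $\eta=(\eta_j)$, $j$ and $x$. We write $\epsilon_k=C'k^{-1/2}$.

Define entire functions with values in $L_\sigma$ by
\[b_\pm(x)=\pm\int_\tau^{\tau+k}\widehat\eta_\pm(n)\frac{e^{nx}}{\Gamma(n/k)}\,dn,\qquad\widehat\eta_\pm(n)=\sum_{(-1)^j=\pm1}\eta_je^{-iny_j}.\]
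The exponentials in either sum are orthogonal on $[\tau,\tau+k]$, so $\int|\widehat\eta_\pm|^2dn\le CM^2$. Since $\int_\R e^{ns}\exp(-e^{ks})\,ds=\Gamma(n/k)/k$, orthogonality also gives
\begin{equation}\label{moment}
\pm\int_\R b_\pm(s+iy_j)\exp(-e^{ks})\,ds=\eta_j\qquad\text{if }(-1)^j=\pm1 .
\end{equation}
We have $1/\Gamma(n/k)\le Cn/k$ on the interval of integration. The Cauchy--Schwarz inequality yields
\begin{equation}\label{b estimates}
\begin{aligned}
|b_\pm|&\le CMk^{-1}e^{\tau s/2}\delta(s)^{-3/2}&&\text{for }s\le0,\\
|b_\pm|&\le C'k^{1/2}e^{ks}&&\text{for }-3/k\le s\le s_1+2 .
\end{aligned}
\end{equation}
By Plancherel's theorem, $\int_\R|b_\pm(s+iy)|^2dy\le CM^2$ for $s\le0$.

Let $\chi$ be a smooth cut-off function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\mathcal C$ be the Cauchy transform on $R$, a right inverse of $\partial_{\bar x}$. For $\beta\in\{\beta_0,\beta_+,\beta_-\}$, the function
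\[\tilde\beta=\chi(s/\rho)\beta-\lambda\,\mathcal C\big(\lambda^{-1}\beta\,\partial_{\bar x}\chi(s/\rho)\big)\]
is holomorphic on $R$, and
\begin{equation}\label{beta estimate}
|\tilde\beta-\chi(s/\rho)\beta|\le Ce^{k(s-\rho)}.
\end{equation}
Put $\tilde\lambda=\lambda+\tilde\beta_0$. On $R\cap\{s\ge-3/k\}$ we have $\tilde\lambda=\lambda(1+O(1/k))$, and there we set
\[\xi_\pm=(\tilde\beta_\pm+b_\pm)/\tilde\lambda,\qquad\cS=\tilde\lambda\,\xi_+\wedge\xi_-,\qquad\cK=\tilde\lambda(e_++\xi_+)\wedge(e_-+\xi_-).\]
Then $|\xi_\pm|\le\epsilon_k$ and $|\cS|\le C'e^{ks}$. We replace $\cS$ by the following holomorphic function on $R$, with values in $L_\sigma\wedge L_\sigma$:
\[\cN=\chi(-ks)\cS-e^{\tau x}\,\mathcal C\big(e^{-\tau x}\cS\,\partial_{\bar x}\chi(-ks)\big).\]
The argument of $\mathcal C$ is supported in $-2/k\le s\le-1/k$. It is bounded by $CM^2k$, by \eqref{b estimates}, and has $L^1$ norm at most $CM^2/k$, by the Plancherel estimate. Treating the disk of radius $1/k$ around $x$ separately in the Cauchy integral, we get
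\begin{equation}\label{N estimate}
|\cN-\chi(-ks)\cS|\le CM^2k^{-1}e^{\tau s}\delta(s)^{-1}.
\end{equation}
Now define on $R$
\[\cA_1=\cB+\tilde\lambda\Theta+(\tilde\beta_++b_+)\wedge e_-+e_+\wedge(\tilde\beta_-+b_-)+\cN .\]
By \eqref{b estimates}--\eqref{N estimate}, $|\cA_1-\cA_0|\le1/k$ on $R_0$ when $\tau$, and then $k$, are large.

We next match this equation with $f$. Glue the trivial bundles with fiber $\fg$ over $T$ and over a neighborhood of $\ov R$ by means of $\mathrm{Ad}(\Phi_0)$. A cut-off in $s$ on $R_0$ and Section \ref{sec tools}(a) solve the Cousin problem for the cover $\{T_1,R\}$. We obtain a holomorphic $\fg$-valued function $a_R$ on $R$ and a holomorphic $\fg$-valued $1$-form $a_T$ on $T_1$ with
\[a_T=\mathrm{Ad}(\Phi_0)(\cA_1-\cA_0+a_R)\,dx\quad\text{on }R_0.\]
Here $a_R=O(1/k)$, and $a_T=O(1/k)$ on $R_0$ and on compact subsets of $T_1$.

We may assume that $\Psi^{-1}d\Psi=a_T$ has a single-valued solution on $T_1$ with the $m$-jet of the constant $1$ at each point of $Z$. Indeed, normalize $\Psi=1$ at one point of $Z$. Consider the map sending a form $a_T$ to its monodromy along free generators of $\pi_1(T_1)$ and to the remaining jets of $\Psi$ on $Z$, computed along fixed paths. Its differential at $0$ gives the periods of the form and the jets of its primitive. By the Behnke--Stein approximation theorem, this differential is onto on some finite-dimensional space of global holomorphic $1$-forms with values in the glued bundle, because the complement of $T$ has no compact component. The implicit function theorem gives a correction to $(a_T,a_R)$ in this space, of size $O(1/k)$ and continuous in $\eta$.

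We have $\Psi=1+O(1/k)$ on $R_0$ and on compact subsets of $T_1$. Put $\cA=\cA_1+a_R$. The map $\Phi=\Psi\Phi_0$ on $R_0$ solves $\Phi'=\Phi\cA$, so it extends holomorphically to $R$ with values in $\mathrm O(H_\C)$. The formulas
\[\tilde f=\Psi f\ \text{ on }T_1,\qquad\tilde f=[\Phi\sigma]\ \text{ on }R\]
define a holomorphic map to the quadric containing $D$. It has the required jets, and converges to $f$ on compact subsets of $T_1$. We record that
\begin{equation}\label{A properties}
\begin{aligned}
\cA\sigma&=\cB\sigma+O(1/k)&&\text{on }R,\\
\cA&=\cK+\cB+(\cN-\cS)+a_R=\lambda\big(\Theta+O(\epsilon_k)\big)&&\text{for }s\ge-1/k .
\end{aligned}
\end{equation}

\subsection{Real directions of growth}

\begin{lem}\label{lem real}
One can fix $M$ and $\tau$ so that the following holds for all large $k$ and a suitable $\eta$. For each $j$, with $(-1)^j=\pm1$, there is an isotropic line $\ell_j\subset H_\C$, defined over $\R$, at distance $o(1)$ from $\C\gamma(iy_j)e_\pm$, such that $\Phi(x)^{-1}\ell_j$ is at distance $O(\epsilon_k)$ from $\C e_\pm$ whenever $0\le s\le s_1$ and $|y-y_j|\le\pi/k$.
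\end{lem}

\begin{proof}
We write the estimates for even $j$. For odd $j$, exchange $e_+$ and $e_-$, replace $\zeta$ by $-\zeta$, and replace $b_\pm$ by $-b_\mp$.

For $w\in L_\C$ let $\ell(w)$ be the isotropic line spanned by $e_++w-\frac12\ip wwe_-$. Write $\cA=\alpha\Theta+\mathcal D+p_+\wedge e_-+e_+\wedge p_-$ with $\mathcal D\in\mathfrak{so}(L_\C)$ and $p_\pm\in L_\C$. The line $\Phi(x)\ell(w(x))$ is constant exactly when
\begin{equation}\label{riccati}
w'=\alpha w-p_+-\mathcal Dw+\ip{p_-}ww-\tfrac12\ip wwp_- .
\end{equation}
Let $w$ be the solution vanishing at $s_1+1+iy_j$, and put $\ell_j=\Phi\,\ell(w)$.

By \eqref{A properties}, $dw/d\zeta=w+O(\epsilon_k)$ as long as $|w|\le1$ and $s\ge-1/k$. So $w$ remains $O(\epsilon_k)$ along any path in this region on which $\Re\zeta$ decreases and $|d\Im\zeta|\le|d\Re\zeta|$. Every point with $0\le s\le s_1$ and $|y-y_j|\le\pi/k$ can be reached by such a path. If $|\zeta|=r$ at that point, follow the positive real $\zeta$-axis down to $2r$. Then go straight to the point if $\Re\zeta\ge-r/2$, and pass through $\pm ir$ otherwise. This path stays in $|\zeta|\ge r/2$. We have proved the last assertion of the lemma, for every $\eta$.

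We now locate $\ell_j$. On the segment $y=y_j$, $|s|\le\rho$, define $\hat w(s)$ by
\[\Phi_0(s+iy_j)\,\ell(w)=\Phi_0(iy_j)\,\ell(\hat w).\]
For small $\rho$, the map $w\mapsto\hat w$ is within $O(|s|)$ of the identity in $C^1(\{|w|\le1\})$. The right side of \eqref{riccati} is linear in $\cA$, and $\hat w$ would be constant for $\cA=\cA_0$. Therefore
\begin{equation}\label{variation}
(e^{-\zeta}\hat w)'=-e^{-\zeta}b_++e^{-\zeta}\,O\big(|s|\lambda+|s||b_+|+|\cN||w|+|b_-||w|^2+k^{-1}+e^{k(s-\rho)}\big).
\end{equation}
On this segment $\zeta=e^{ks}$. By \eqref{b estimates} and \eqref{N estimate}, the following bounds hold for integrals over $[-\rho,\rho]$ against $e^{-\zeta}ds$:
\begin{gather*}
\int|s|\lambda\le\frac Ck,\qquad\int|b_\pm|\le\frac{C'}{\sqrt k},\qquad\int|\cN|\le\frac{C'\log k}k,\\
\int|s||b_\pm|\le\frac{CM}{k\sqrt\tau}+\frac{C'}{k^{3/2}},\qquad\int|s||\cN|\le\frac{CM^2}{k\tau}+\frac{C'}{k^2}.
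\end{gather*}
Integrate \eqref{variation} downwards from $s=\rho$, where $e^{-\zeta}\hat w=o(1/k)$. We have $|w|\le C(|s|+k^{-2/5})$ for $s\ge0$, and also for $s\le0$ as long as $|\hat w|\le k^{-2/5}$. On this range the integral of the error term is at most
\[Ck^{-1}\big(1+M\tau^{-1/2}+M^2\tau^{-1}\big)+o(1/k).\]
It follows that $|\hat w|\le C'k^{-1/2}$ for $s\le0$ in this range, which therefore reaches $s=-\rho$. By \eqref{b estimates} and the definition of $b_+$, the part of the integral \eqref{moment} over $|s|\ge\rho$ is at most $CMk^{-1}e^{-\tau\rho/2}+o(1/k)$. So if $\tau$ is large in terms of $M$, and $k$ is then large, $\hat w(-\rho)=\eta_j+O(1/k)$. At $s=-\rho$ we have $\Phi=(1+O(1/k))\Phi_0$. We conclude that
\[\ell_j=\Phi_0(iy_j)\,\ell\big(\eta_j+r_j(\eta)\big),\qquad|r_j(\eta)|\le C_2/k,\]
where $r_j$ is continuous and $C_2$ \emph{does not depend on $M$}.

This line is real if $\eta_j+r_j$ belongs to the real subspace $L_j=e^{\psi(iy_j)}\varphi(iy_j)^{-1}L$. The real and imaginary parts of $F_0$ are independent, so $\ip\sigma\cdot$ maps $L_j$ onto $\C$, and $L_\C=L_j+L_\sigma$. By compactness there are real linear maps $\pi_j:L_\C\to L_\sigma$ with $v-\pi_jv\in L_j$ for all $v$, whose norms are bounded by a constant $C_3$ independent of $M,\tau,k$. Take $M=\max(1,C_2C_3)$. Then $\eta\mapsto(-\pi_jr_j(\eta))_j$ maps the product of all the parameter balls to itself. By Brouwer's theorem it has a fixed point. At this point $\eta_j+r_j\in L_j$ for every $j$, as required.
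\end{proof}

\subsection{Proof of Theorem \ref{thm extension}}

Choose the parameters as in Lemma \ref{lem real}. It remains to show that for large $k$ the pair $(\Phi\sigma,\Phi\cA\sigma)$ is positive on $R\cap\{s\le0\}$ and on $\{0\le s\le s_1,\ |y|\le Y\}$. The rest of $\ov\Omega$ lies in a compact subset of $T_1$.

For $s\le0$, the logarithmic derivative of $\Phi_0e^{\zeta\Theta}$ is $\cA_0+\lambda\Theta+O(e^{ks})$. By \eqref{b estimates}--\eqref{N estimate}, it differs from $\cA$ by $o(1)$ in $L^1$ on horizontal segments. Gronwall's lemma gives
\begin{equation}\label{collar}
\Phi=\Phi_0e^{\zeta\Theta}(1+o(1))\qquad(s\le0).
\end{equation}
Positivity there follows from \eqref{collar pairs} and \eqref{A properties}.

Consider now a strip $0\le s\le s_1$, $y_j\le y\le y_{j+1}$. Since $\ell_j$ and $\ell_{j+1}$ are real, there is $\gamma_j\in G$, with $\gamma_j=\gamma(iy_j)+o(1)$, which sends $\C e_+$ to the one of even index and $\C e_-$ to the other. By Lemma \ref{lem real}, at each point of the strip we can write
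\begin{equation}\label{factorization}
\gamma_j^{-1}\Phi=e^{\vartheta\Theta}\varphi_1\big(1+O(\epsilon_k)\big),\qquad\vartheta\in\C,\quad\varphi_1\in\mathrm O(L_\C).
\end{equation}
We claim that $\varphi_1=\varphi+o(1)$. The linear map
\[\iota:L_\C\to H_\C,\qquad\iota v=v-\ip{\xi_-}ve_+-\ip{\xi_+}ve_-,\]
satisfies $\cK\iota=0$ and $\pr_L\iota'=0$. Put $\varphi_2=\pr_L\gamma_j^{-1}\Phi\,\iota$, a holomorphic function of $x$. By \eqref{factorization}, $\varphi_2=\varphi_1(1+O(\epsilon_k))$ and $\pr_L\gamma_j^{-1}\Phi=\varphi_2(\pr_L+O(\epsilon_k))$. Using \eqref{A0} and \eqref{A properties}, we get
\[\varphi_2'=\pr_L\gamma_j^{-1}\Phi\,(\cA\iota+\iota')=\varphi_2\Big(\varphi^{-1}\varphi'+O\big(\epsilon_k+|\cN-\cS|+\epsilon_k|\iota'|\big)\Big).\]
Cauchy's estimates give $|\iota'|\le C\epsilon_k/\delta(s)$. Together with \eqref{N estimate}, this shows that the error is $o(1)$ in $L^1$ on horizontal segments. At $s=0$ we have $\varphi_2=\varphi+o(1)$ by \eqref{collar}. The claim follows from Gronwall's lemma.

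Thus $(\Phi\sigma,\Phi\cA\sigma)$ is the image under $\gamma_je^{(\Re\vartheta)\Theta}\in G$ of
\[\varphi e^{i(\Im\vartheta)\Theta}(\sigma,\cB\sigma)+o(1).\]
By \eqref{pairs}, the main term lies in a fixed compact set of positive pairs. This completes the proof.\qed

\section{Runge approximation for positive curves}\label{sec runge}

\begin{thm}\label{thm runge}
Assume that $p\ge2$. Let $S$ be an open Riemann surface, $K\subset S$ a compact Runge subset, $Z\subset S$ a closed discrete subset, and $m_z\ge0$ an integer for each $z\in Z$. Every positive immersion $f$ of a neighborhood of $K\cup Z$ into $D$ is a uniform limit on $K$ of positive immersions $S\to D$ having the same $m_z$-jet as $f$ at each $z\in Z$.
\end{thm}

Most of the work is in the following special case.

\begin{prop}\label{prop annuli}
Let $K\Subset K'$ be compact connected domains in $S$ with real analytic boundaries, such that $K'\setminus\mathring K$ is a disjoint union of annuli, one for each component of $\partial K$. Let $K_0\subset\mathring K$ be compact, $Z\subset K_0$ finite and $m\ge0$. Every positive immersion $f$ defined near $K$ is a uniform limit on $K_0$ of positive immersions defined near $K'$ with the same $m$-jets on $Z$.
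\end{prop}

Fix a slightly larger domain $K''\Supset K'$ of the same kind. Identify each component of $K''\setminus\mathring K$ with an annulus $1\le|z|\le r$, where $|z|=1$ on $\partial K$. The coordinate $z$ extends across $\partial K$. We describe the constructions for one annulus; they are performed on all of them at once.

\subsection{Preparation of the boundary}

We first arrange that $c_f<1$ on $\partial K$, and that $\partial K$ looks like a round circle for $g_f$. The deformation by a high power of $z$ is of the kind used in the theory of analytic disks \cite{Pol}.

\begin{lem}\label{lem boundary}
Let $\varepsilon>0$. After a change of $f$ that is uniformly smaller than $\varepsilon$ on $K$ and preserves positivity and the $m$-jets on $Z$, we have $c_f<1$ on $\partial K$. Moreover, the length element $dt$ and the geodesic curvature $\kappa$ of the circle $z=e^{i\vartheta}$ for $g_f$ satisfy
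\[\Big|\frac1a\frac{dt}{d\vartheta}-1\Big|<\varepsilon,\qquad\Big|\frac\kappa k\frac{dt}{d\vartheta}-1\Big|<\varepsilon\]
for some constants $a,k>0$.
\end{lem}

\begin{proof}
Choose a holomorphic lift $F$ near the circle. Consider the pairs $(z,\R e)$, where $|z|=1$ and $e\in H$ is isotropic and nonzero, such that
\begin{equation}\label{bad set}
\ip{F(z)}e=\ip{F'(z)}e=0 .
\end{equation}
For such a pair, $e$ is not in the span of $F$ and $F'$, since the hermitian form is non-degenerate on that plane. So $\xi\mapsto(\ip{\xi F}e,\ip{\xi F'}e)$ maps $\fg$ onto $\C^2$. Let $\phi$ be a holomorphic function on $S$ vanishing to order $m+1$ on $Z$ and nowhere on $\partial K$. By Sard's theorem, after replacing $f$ by $\exp(\phi\xi)f$ for a generic small $\xi\in\fg$, the equations \eqref{bad set} are transverse. Real isotropic lines form a compact manifold of dimension $p+1$, so the solutions form a compact manifold of dimension $p-2$, possibly empty.

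The lines $\C v\subset V_\C$ with $\ip v{\ov v}=\ip\theta{\ov v}=0$ form a bundle of spheres $S^{2p-3}$ over the circle. As $V$ has signature $(1,p)$, such a line satisfies $\ip vv=0$ only if it is real, and it then solves \eqref{bad set}. These lines have codimension $p\ge2$ in the bundle, so a generic section avoids them. Hence, for any $b>0$, there is a smooth section $v$ of $V_\C$ over the circle with
\[\ip v{\ov v}=\ip\theta{\ov v}=0,\qquad|\ip vv|=b^2h,\]
obtained by scaling the section for $b=1$. All the pairs $(F,F'+wv)$, $w\in\C$, have $E=E_f$. For $|w|=1$ they have $A=b^2(1+O(1/b))$.

Fix $b$ large. Choose a Laurent polynomial $\xi(z)$ with values in $\fg$ such that $\xi F$ is very close to $v$ on the circle. Then the pairs $(F,F'+w\xi F)$, $|w|\le1$, are positive on a closed collar of the circle disjoint from $Z$. Cut off $z^k\xi/k$ inside this collar and correct it using Section \ref{sec tools}(a). We get a holomorphic function $\Xi$ near $K$, vanishing to order $m+1$ on $Z$, and the correction is exponentially small in $k$. The curve $\exp(\Xi)f$ converges to $f$ uniformly on $K$ as $k\to\infty$. Near the circle, for $|z|\le1$, its lift $\tilde F=\exp(\Xi)F$ satisfies
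\[\tilde F=F+O(1/k),\qquad\tilde F'=F'+z^{k-1}\xi F+O(1/k),\qquad\tilde F''=kz^{k-2}\xi F+O(1).\]
So the new curve is positive on $K$ for large $k$. On the circle it has $c<1$ and $dt/d\vartheta=\sqrt2\,b(1+O(1/b))$. With $Q=\ip{\tilde F'}{\tilde F'}$, we also have
\[\kappa\frac{dt}{d\vartheta}=1+\frac12\Re\frac{zQ'}Q-\frac12\frac{\partial}{\partial|z|}\log\ip{\tilde F}{\ov{\tilde F}}=k\big(1+O(1/b)+o(1)\big).\qedhere\]
\end{proof}

The construction below changes the complex structure slightly. This is repaired by the following standard argument.

\begin{lem}\label{lem beltrami}
Let $\Sigma$ be $\mathring K''$ with the complex structure defined by a Beltrami coefficient $\mu$ vanishing on $K$. If $\|\mu\|_\infty$ is small, there is a holomorphic embedding $j$ of a neighborhood of $K'$ into $\Sigma$ with the $m$-jets of the identity on $Z$. It tends uniformly to the identity as $\|\mu\|_\infty\to0$.
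\end{lem}

\begin{proof}
Let $\iota:S\to\C^3$ be a proper holomorphic embedding, and let $\pi$ be a holomorphic retraction of a neighborhood of $\iota(S)$ onto $S$. Take $\cT$ as in Section \ref{sec tools}(a), with vanishing of order $m+1$ on $Z$. A Neumann series solves $\alpha=\mu(\partial\iota+\partial\cT\alpha)$ in $L^4$, with norm $O(\|\mu\|_\infty)$. Then $\pi\circ(\iota+\cT\alpha):\Sigma\to S$ is holomorphic, uniformly close to the identity, and has the same $m$-jets as the identity on $Z$. By a degree argument it takes each value in a fixed neighborhood of $K'$ exactly once. Let $j$ be its inverse.
\end{proof}

\subsection{Proof of Proposition \ref{prop annuli}}

We construct surfaces containing $K$ and homeomorphisms
\[\mathring K''\to\Sigma_0\to\Sigma_1\to\Sigma,\]
each equal to the identity on $K$ and quasiconformal with dilatation as close to $1$ as we wish, such that Theorem \ref{thm extension} applies to $\Sigma$.

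\smallskip\noindent\emph{Step 1: a flat collar.}
Prepare $f$ by Lemma \ref{lem boundary}, and parametrize the boundary circle by arc length $t\in\R/l\Z$. Put $s_0=a(r^k-1)/k$. Let $\Sigma_0$ be obtained by attaching to $(K,g_f)$ the collar $0\le s<s_0$ with the flat metric
\[ds^2+J_0^2dt^2,\qquad J_0=1+\kappa(t)s.\]
Under the substitution $s=a(|z|^k-1)/k$, $t=t(\vartheta)$, this metric becomes
\[a^2|z|^{2k}\big((d\log|z|)^2+(1+O(\varepsilon))\,d\vartheta^2\big).\]
This defines $\mathring K''\to\Sigma_0$, with dilatation $1+O(\varepsilon)$.

\smallskip\noindent\emph{Step 2: inserting hyperbolic pieces.}
Take a large integer $N$, then a small $w>0$ and a large integer $n$, and put
\[\phi(t)=w+2s_0\cos^{2n}(\pi Nt/l).\]
Let $J(t,s)$ be the function, of class $C^1$ in $s$, defined by
\[J(t,0)=1,\qquad J_s(t,0)=\kappa(t),\qquad J_{ss}=\begin{cases}J&\text{if }s<\phi(t),\\0&\text{if }s>\phi(t).\end{cases}\]
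Let $\Sigma_1$ be defined like $\Sigma_0$, with the metric $ds^2+J^2dt^2$. When convenient we prolong it slightly beyond $s=s_0$. The metric has curvature $-1$ below the graph of $\phi$ and is flat above it. It is $C^1$ across the graph. So the graph and the circle $s=0$ each have the same length element and geodesic curvature from both sides. These gluings are real analytic and make $\Sigma_1$ a Riemann surface.

As $w\to0$ and $n\to\infty$, both $J-J_0$ and $\partial_s(J-J_0)$ tend to $0$ in $L^1(dt)$, uniformly in $s$. Map each circle $s=\mathrm{const}$ of $\Sigma_0$ to the corresponding circle of $\Sigma_1$, fixing $t=0$ and preserving normalized length. This map $(t,s)\mapsto(\tilde t,s)$ satisfies $J\,d\tilde t=(1+o(1))J_0\,dt+o(1)\,ds$. So its dilatation tends to $1$. We now fix $w$ and $n$.

The function $\phi$ takes its minimum $w$ at $N$ equally spaced points $t_i$. The set $\{\phi(t)\le s\le s_0\}$ consists of $N$ flat disks $C_i$. The disk $C_i$ is joined to $K$ by the geodesic segment $\{t=t_i,\ 0\le s\le w\}$, which we call a bridge. Let $X$ be the union of $K$, the disks and the bridges. It is admissible, and its complement in $\Sigma_1$ consists of the domains
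\[W_i^0=\{t_i<t<t_{i+1},\ 0<s<\min(\phi(t),s_0)\}.\]
If $N$ was chosen large in terms of $s_0$ and the boundary circle, the following hold.
\begin{itemize}
\item Each $\ov{W_i^0}$ embeds isometrically in $D_0$, preserving orientation. Indeed, $(t,s)$ are Fermi coordinates along a short arc of curvature $\kappa$ in $D_0$, and the normal exponential map is an immersion that is injective on each normal segment.
\item Each $C_i$ immerses isometrically in a Euclidean strip of width $2$. Indeed, $J\le(1+\max\kappa)e^{s_0}$, so every point of $C_i$ is at distance less than $1$, inside $C_i$, from the geodesic $t=t_i$.
\end{itemize}
We regard $\ov{W_i^0}$ as a subset of $D_0\simeq\Delta\subset\C$. Let $I_i^0=X\cap\ov{W_i^0}$. This is a simple arc with four right-angled corners, at the ends of two bridges.

\smallskip\noindent\emph{Step 3: a positive curve near $X$.}
On $K$ we keep $f$. On $C_i$ we pull back the curve of Example \ref{ex strips} with a small parameter $\epsilon$. Along the bridge we use Lemma \ref{lem bridge}, with $a$ and $c$ interpolating linearly between their values at the two ends. We translate this path, and then the curve on $C_i$, by elements of $G$ so that the derivatives match at both ends. The resulting map on $X$ has $0<c<1$ along each $I_i^0$.

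The development of a bridge is a geodesic, since $a$ is real, and its speed tends to $1$ as $\epsilon\to0$. The metric induced on $C_i$ tends to the given flat metric. By Lemma \ref{lem development}, a development of $I_i^0$ therefore converges, piecewise in $C^1$, to the inclusion $I_i^0\subset D_0$.

Fix $\epsilon$ small and apply Section \ref{sec tools}(b). We obtain a positive immersion $f_1$ of a neighborhood of $X$, close to $f$ on $K$, with the same $m$-jets on $Z$ and with $c_{f_1}<1$ near each $I_i^0$. A development of $I_i^0$ with respect to $f_1$ is as close to the inclusion as we wish, piecewise in $C^1$.

\smallskip\noindent\emph{Step 4: regluing the hyperbolic pieces.}
Push $I_i^0$ slightly into $W_i^0$ and round its corners. This gives a real analytic arc $I_i$ with ends on $s=s_0$, arbitrarily close to $I_i^0$ in $W^{1,1}$. We do this so that the ratio of arc length to chord on $I_i$ is bounded by a constant depending only on $I_i^0$. Let $W_i$ be the part of $W_i^0$ that $I_i$ separates from $X$, and put $T=\Sigma_1\setminus\bigcup\ov{W_i}$. Then $T$ is connected, contains $K$, and $f_1$ is a positive immersion near $\ov T$ with $c_{f_1}<1$ on $I_i$.

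By Lemma \ref{lem development}, there is a development $d_i:I_i\to D_0$ with respect to $f_1$ such that $d_i-\mathrm{id}$ and its derivative along $I_i$ are uniformly as small as we wish. By the arc-chord bound, $d_i-\mathrm{id}$ has small Lipschitz norm. Extend it to $\C$ with small Lipschitz norm. Then $d_i$ becomes a homeomorphism of $\C$ with bi-Lipschitz constant close to $1$. It maps $W_i$ onto a Jordan domain in $D_0$.

Let $\Sigma$ be obtained by gluing the domains $d_i(W_i)$ to $T$ along the real analytic maps $d_i|_{I_i}$. The identity of $T$ and the maps $d_i$ define $\Sigma_1\to\Sigma$, with dilatation close to $1$. By the Riemann mapping theorem, each $d_i(W_i\cup I_i)$, without the two ends of the arc, is conformally a half-strip. Thus $\Sigma$, $f_1$ and the inclusions $d_i(W_i)\subset D_0$ satisfy the hypotheses of Theorem \ref{thm extension}.

\smallskip\noindent\emph{Step 5: conclusion.}
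Lemma \ref{lem beltrami} gives an embedding $j$ of a neighborhood of $K'$ into $\Sigma$, close to the identity, with $j(K_0)\subset K$. Theorem \ref{thm extension} gives a positive immersion $f_2$ of a neighborhood of $K\cup j(K')$, close to $f_1$ on $K$ and with the same $m$-jets on $Z$. Then $f_2\circ j$ is the required approximation.\qed

\subsection{Proof of Theorem \ref{thm runge}}

We follow the usual induction, as in \cite{AF14,AF23}. We may assume $K\ne\emptyset$. Exhaust $S$ by compact Runge domains $K_0\Subset K_1\Subset\cdots$ with real analytic boundaries disjoint from $Z$, where $K\subset\mathring K_0$, $f$ is defined near $K_0$, and $K_n$ is connected for $n\ge1$. Put $f_0=f$.

Suppose that $f_n$ is a positive immersion near $K_n$ with the required jets on $Z\cap K_n$. Add to $K_n$ small disjoint disks around the points of $Z\cap(K_{n+1}\setminus K_n)$, carrying the map $f$. The union is still Runge. We can therefore add finitely many arcs to obtain an admissible set $X\subset\mathring K_{n+1}$ that is a deformation retract of $K_{n+1}$. Extend the map along these arcs by Section \ref{sec tools}(c), and approximate it by Section \ref{sec tools}(b). We get a positive immersion near a compact regular neighborhood of $X$ with real analytic boundary, whose complement in $K_{n+1}$ is a union of annuli. Proposition \ref{prop annuli} then gives a positive immersion $f_{n+1}$ near $K_{n+1}$, with the required jets, as close to $f_n$ in $C^1(K_n)$ as we wish.

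Being a positive immersion on $K_n$ is an open condition in $C^1(K_n)$. If the successive errors are small enough, $f_n$ converges to a positive immersion $S\to D$ with the stated properties.\qed

\section{Families with positive Hodge bundle}

Let $\Lambda$ be a lattice of signature $(3,p)$, let $H=\Lambda_\R$, and let $\cM_\Lambda^0$ be a connected component of the moduli space of $\Lambda$-marked hyperkähler manifolds. We use three known results.
\begin{itemize}
\item The period map $\mathcal P:\cM^0_\Lambda\to D$ is a surjective local biholomorphism \cite{Huy99}.
\item Its fiber over a point orthogonal to no nonzero element of $\Lambda$ is a single point \cite{Ver,Huy12}. We call such points of $D$ \emph{generic}.
\item There is a marked family over $\cM^0_\Lambda$ whose fiber over each point represents that point \cite[Theorem 1.1]{Mar}.
\end{itemize}
Consequently, a holomorphic map $\tilde f:B\to\cM_\Lambda^0$ is the moduli map of a marked family, and the Hodge bundle of this family has curvature $(\mathcal P\circ\tilde f)^*\omega_D$. If $\mathcal P\circ\tilde f$ is a positive immersion, the family has maximal variation and positive Hodge bundle. We call a tangent vector of $\cM^0_\Lambda$ positive if its image in $T_D$ is.

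\subsection{Families with prescribed fibers}

\begin{thm}\label{thm moduli}
Assume that $\mathrm{rk}(\Lambda)\ge5$. Let $S$ be an open Riemann surface, $Z\subset S$ a closed discrete subset, and $x_z\in\cM^0_\Lambda$ for $z\in Z$. There is a marked family over $S$ with maximal variation and positive Hodge bundle whose moduli map $\tilde f$ satisfies $\tilde f(z)=x_z$ for all $z\in Z$. One can also prescribe any positive derivatives of $\tilde f$ at these points, and require that $\tilde f$ have dense image.
\end{thm}

\begin{proof}
The points of $\cM^0_\Lambda$ over a countable dense set of generic periods are dense. We enlarge $Z$ so that they occur among the $x_z$. Theorem \ref{thm runge} gives a positive immersion $f:S\to D$ with $f(z)=\mathcal P(x_z)$ and the prescribed derivatives.

We lift $f$ by a simple case of the patching argument of Greb--Schwald \cite[Theorem 4.4]{GrS} and Philippe \cite[Theorem 1.3]{Phi}. Since $f$ takes a generic value, the set $Z'$ of points where its value is not generic is countable. Choose a locally finite triangulation of $S$ whose edges avoid the countable set $Z\cup Z'$. Take it so fine that each closed triangle contains at most one point of $Z$ and carries a continuous lift of $f$, with value $x_z$ at $z$ if it contains $z\in Z$. These lifts agree on the edges, where $f$ takes generic values. They define a continuous lift $\tilde f$, which is holomorphic because $\mathcal P$ is a local biholomorphism.
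\end{proof}

\subsection{Consequences for hyperbolicity}

\begin{cor}\label{cor kobayashi}
Assume that $\mathrm{rk}(\Lambda)\ge5$, and consider the maps $\Delta\to\cM^0_\Lambda$ whose period maps are positive immersions. Any two points of $\cM_\Lambda^0$ are the images, under one such map, of two points at arbitrarily small Poincaré distance. Any positive tangent vector, however large, is the derivative at $0$ of such a map. For $\mathrm{rk}(\Lambda)=4$, the latter statement fails in every positive direction.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm moduli} with $S=\C$ and $Z=\{0,1\}$, and restrict to disks centered at $0$. The last assertion is Theorem \ref{thm schwarz} for $p=1$.
\end{proof}

\begin{prop}\label{prop bases}
For $1\le d\le\mathrm{rk}(\Lambda)-4$, some connected open neighborhood $B$ of $\C\times\{0\}$ in $\C\times\C^{d-1}$ carries a family of members of $\cM^0_\Lambda$ with maximal variation and positive Hodge bundle.
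\end{prop}

\begin{proof}
Choose a subspace $H_1\subset H$ of signature $(3,2)$ whose period domain contains a generic point. Theorem \ref{thm runge} gives a positive immersion $[F]$ of $\C$ into this subdomain, passing through that point. The entire map $F$ has no zero, so there is an entire map $F^*$ to $H_{1,\C}$ with $\ip F{F^*}=1$. Subtracting a multiple of $F$, we make $F^*$ isotropic. The space $H_1^\perp$ is negative definite of dimension $p-2\ge d-1$. For $v$ in a $(d-1)$-dimensional subspace of its complexification, put
\[f(z,v)=\big[F(z)+v-\tfrac12\ip vvF^*(z)\big].\]
The vector in brackets is isotropic. At $v=0$, the derivatives in $v$ span a subspace that is positive for $\omega_D$ and orthogonal to the derivative in $z$. So $f$ is a positive immersion into $D$ near $\C\times\{0\}$.

As in the proof of Theorem \ref{thm moduli}, $f$ lifts to $\cM^0_\Lambda$ over $\C\times\{0\}$. Lifts are sections of the étale space $f^*\cM^0_\Lambda$, and a section of a sheaf over a closed subset of a paracompact space extends to a neighborhood. This gives $B$ and the family.
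\end{proof}

\begin{rmk}
Our existence results concern entire curves. We do not know whether $\C^d$ itself carries a family with positive Hodge bundle when $2\le d\le b_2-4$.
\end{rmk}

\end{document}
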